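\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\ov}{\overline}

\begin{document}

\title{Pre-torsors and distributive laws of comonads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that pre-torsors over two adjunctions $(N_A,R_A)$ and $(N_B,R_B)$
are the transposes of distributive laws between the comonads $N_AR_A$ and
$N_BR_B$. Together with one descent lemma, this gives a short proof of the
theorem of B\"ohm and Menini that regular pre-torsors, regular comonad arrows
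and co-regular comonad arrows form equivalent categories. The two comonads
attached to a regular pre-torsor have equivalent comodule categories because
both categories are equivalent to that of the composite comonad
$N_AR_AN_BR_B$.
\end{abstract}
\maketitle

\section{Introduction}

A torsor over a group can be described by the ternary operation $xy^{-1}z$
alone. Grunspan \cite{G} and Schauenburg \cite{Sch} found a similar
description of faithfully flat Hopf Galois objects ${\bf T}$, by a map
${\bf T}\to{\bf T}\otimes{\bf T}\otimes{\bf T}$. It was extended to corings in
\cite{BB} and \cite{BV}, and to braided monoidal categories in \cite{BS}.

B\"ohm and Menini \cite{BM} defined {\em pre-torsors} over any two adjunctions
$(N_A,R_A)$ and $(N_B,R_B)$ whose right adjoints have a common domain. Their
main result \cite[Theorem 4.12]{BM} says that, under regularity assumptions, a
pre-torsor amounts to a comonad $\bC$ with a compatible isomorphism
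$CR_A\cong R_AN_BR_B$, and also to a comonad $\bD$ with a compatible
isomorphism $N_BD\cong N_AR_AN_B$. They showed in addition that $\bC$ and
$\bD$ have equivalent comodule categories \cite[Corollary 5.4]{BM}. The theory
was related to Morita contexts in \cite{BVV} and given a unified account in
\cite{Br}.

In \cite{BM} the coproduct, the counit, the inverse of the isomorphism, the
comonad morphisms and the unit of the equivalence are obtained one by one from
the universal property of an equalizer, and their axioms are then verified.
Comparing the comodule categories takes a further bicomodule and the
computation of two iterated cotensor products.

Our proof starts from the observation that, for arbitrary adjunctions,
{\em a pre-torsor is the transpose of a distributive law}
$$
\lambda:GH\to HG,\qquad\text{where } G=N_AR_A \text{ and } H=N_BR_B .
$$
Two of the four axioms of $\lambda$ make $R_AH$ a $G$-comodule functor, which
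descends to a functor $C$. The other two say exactly that the counit and the
coproduct of $H$ descend with it. Exchanging the roles of the two pairs of
axioms gives $\bD$. The same descent lemma takes care of morphisms, and it
identifies both comodule categories with that of the composite comonad $GH$.
No result of \cite{BM} is used.

Several ingredients are known. The idea of reading a torsor as a descent datum
is Schauenburg's \cite[Section 3]{Sch}. Our descent lemma is a form of Beck's
comonadicity theorem, see \cite{BW}, whose relevance for Galois comodules is
explained in \cite{GT}. The correspondence between distributive laws and
liftings is due to Beck \cite{Be}. Kowalzig, Kr\"ahmer and Slevin showed that
an invertible comonad arrow along a right adjoint induces a distributive law,
and noted the converse for co-Kleisli adjunctions
\cite[Sections 2.3 and 2.4]{KKS}. We have not found the identification of
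pre-torsors with distributive laws in the literature. Its set-theoretic
prototype is the relation of pregroupoids \cite{K} and connectors \cite{BG} to
double equivalence relations.

Section \ref{sec:prel} fixes notation and contains a proof of the descent
lemma. In Section \ref{sec:law} pre-torsors are identified with distributive
laws. The theorem of B\"ohm and Menini is proven in Section \ref{sec:eq}, and
the comodule categories are compared in Section \ref{sec:comod}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}
Juxtaposition stands for horizontal composition, and it is performed before
the vertical composition $\circ$. Categories and functors also denote their
own identities. An adjunction $(N:\A\to\T,\,R:\T\to\A)$ has unit $\eta$ and
counit $\epsilon$, and it induces the comonad
$(G:=NR,\ \delta:=N\eta R,\ \epsilon)$. For functors $X$ and $Y$ there are
bijections
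\begin{align*}
(f:NX\to Y)\ &\longmapsto\ (Rf\circ\eta X:X\to RY),\\
(f:XR\to Y)\ &\longmapsto\ (fN\circ X\eta:X\to YN),
\end{align*}
both of which we call {\em transposition} along $(N,R)$.

The {\em mirror image} of a formula is obtained by writing all horizontal
composites backwards and interchanging $N$ with $R$. This operation preserves
the interchange law and the triangle identities, hence every computation based
on them.

\subsection{Descent along a regular adjunction}
A fork of natural morphisms is called an equalizer if it is one at each
object. Recall that, if $\A$ has equalizers, then equalizers in a category of
$\A$-valued functors exist and are of this kind. Moreover, since limits
commute with limits, an equalizer of equalizer preserving functors preserves
equalizers.

A {\em right $G$-comodule functor} is a functor $M$ on $\T$ with a coaction
$\rho:M\to MG$, satisfying $M\epsilon\circ\rho=M$ and
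$M\delta\circ\rho=\rho G\circ\rho$. Then $\rho$ is the equalizer of $\rho G$
and $M\delta$, split by $M\epsilon$ and $MG\epsilon$. The mirror notion is a
{\em left $G$-comodule functor} $(M,\sigma:M\to GM)$. Morphisms that commute
with the coactions are called {\em colinear}.

Functors of the form $CR$ and $ND$ always carry the coactions $C\eta R$ and
$N\eta D$. If $\varphi:CR\to M$ has transpose $k$, then
$\varphi G\circ C\eta R=kR$. Thus
\begin{equation}\label{eq:rcol}
\varphi:CR\to M \text{ is colinear}\iff \rho\circ\varphi=kR .
\end{equation}
In the mirror image, with $k$ again the transpose of $\varphi$,
\begin{equation}\label{eq:lcol}
\varphi:ND\to M \text{ is colinear}\iff \sigma\circ\varphi=Nk .
\end{equation}

\begin{definition}[\cite{BM}]
Let $\A$ have equalizers. An adjunction $(N:\A\to\T,R)$ is {\em regular} if
$N$ preserves equalizers and $\eta$ is a regular natural monomorphism.
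\end{definition}

The next two lemmas are the standard steps of Beck's argument. No limits are
required to exist in $\T$.

\begin{lemma}\label{lem:reg}
If $\A$ has equalizers and $N$ preserves them, then the following are
equivalent.
\begin{itemize}
\item[(a)] $(N,R)$ is regular;
\item[(b)] $N$ reflects isomorphisms;
\item[(c)] $\eta$ is the equalizer of $\eta RN$ and $RN\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Each $\eta X$ is a regular monomorphism, so $N$ is
faithful. If $f:X\to Y$ has invertible image $Nf$, then $f$ is an epimorphism
through which the regular monomorphism $\eta X=(RNf)^{-1}\circ\eta Y\circ f$
factors. Hence $f$ is invertible.

(b)$\Rightarrow$(c). The functor $N$ preserves equalizers and reflects
isomorphisms, so it reflects equalizers. It takes the fork in (c) to the split
equalizer of the left comodule functor $(N,N\eta)$.

(c)$\Rightarrow$(a) is trivial.
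\end{proof}

\begin{lemma}\label{lem:desc}
Let $(N,R)$ be a regular adjunction. All functors in this statement are
understood to preserve equalizers.

(1) For $C,C':\A\to\A$, the map $t\mapsto tR$ is a bijection from the natural
morphisms $C\to C'$ to the colinear morphisms $CR\to C'R$.

(2) Any right $G$-comodule functor $M:\T\to\A$ is colinearly isomorphic to
$CR$, for some $C:\A\to\A$.

(3) For any category $\K$ and $D,D':\K\to\A$, the map $t\mapsto Nt$ is a
bijection from the natural morphisms $D\to D'$ to the colinear morphisms
$ND\to ND'$. Any left $G$-comodule functor $M:\K\to\T$ is colinearly
isomorphic to $ND$, for some $D:\K\to\A$.
\end{lemma}

\begin{proof}
(1) Transposing \eqref{eq:rcol}, we see that $\varphi:CR\to C'R$ is colinear
if and only if its transpose $k$ satisfies
$C'\eta RN\circ k=C'RN\eta\circ k$. As $C'$ preserves the equalizer in Lemma
\ref{lem:reg}(c), this means that $k=C'\eta\circ t$ for a unique $t$. Finally,
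$C'\eta\circ t$ is the transpose of $tR$.

(2) Let $i:C\to MN$ be the equalizer of $\rho N$ and $MN\eta$. Both $iR$ and
$\rho$ are equalizers of $\rho G$ and $M\delta$, so $\rho\circ\xi=iR$ for an
isomorphism $\xi:CR\to M$. Then $\xi=M\epsilon\circ iR$ has transpose $i$, and
it is colinear by \eqref{eq:rcol}.

(3) Take the mirror image of these arguments. In the first one, $\eta D'$ is
the equalizer of $\eta RND'$ and $RN\eta D'$. In the second one, $j:D\to RM$
is the equalizer of $R\sigma$ and $\eta RM$, and it is preserved by $N$.
\end{proof}

\subsection{Comonad arrows}
Let $\bC=(C,\Delta,\varepsilon)$ be a comonad on $\A$ and
$(H,\delta^H,\epsilon^H)$ be a comonad on $\T$. A {\em comonad arrow}
\cite{S,BM} from $\bC$ to $H$ consists of a functor $R:\T\to\A$ and a natural
morphism $\xi:CR\to RH$ such that
\begin{equation}\label{eq:arrow}
R\epsilon^H\circ\xi=\varepsilon R,\qquad
R\delta^H\circ\xi=\xi_2\circ\Delta R,\qquad
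\text{where } \xi_2:=\xi H\circ C\xi .
\end{equation}
Consecutive comonad arrows $(R,\xi)$ and $(F,\beta)$ compose to the comonad
arrow $(RF,R\beta\circ\xi F)$.

If $R$ has a left adjoint $N$, then the {\em mate} $\ov\xi:NC\to HN$ is the
morphism that has the same transpose $C\to RHN$ as $\xi$. Since taking mates
respects pasting \cite{KS}, conditions \eqref{eq:arrow} are equivalent to
their mirror image
$$
\epsilon^HN\circ\ov\xi=N\varepsilon,\qquad
\delta^HN\circ\ov\xi=H\ov\xi\circ\ov\xi C\circ N\Delta .
$$
The arrow is {\em regular} if $\xi$ is invertible, and {\em co-regular} if
$\ov\xi$ is invertible.

\section{Pre-torsors as distributive laws}\label{sec:law}

Nothing about equalizers is assumed in this section.

\subsection{Pre-torsors}
Fix categories $\A$ and $\B$. By a {\em double adjunction} we mean a category
$\T$ with adjunctions $(N_A:\A\to\T,R_A)$ and $(N_B:\B\to\T,R_B)$. We write
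$$
G:=N_AR_A,\qquad H:=N_BR_B,\qquad Q:=R_AN_B,\qquad P:=R_BN_A,
$$
and mark $\eta$, $\epsilon$ and $\delta$ by a superscript $A$ or $B$. From now
on, the mirror image also interchanges $A$ with $B$. So it interchanges $G$
with $H$ and fixes $Q$ and $P$.

A {\em morphism} to a second, primed, double adjunction is a functor
$F:\T'\to\T$ with $R_AF=R'_A$ and $R_BF=R'_B$. It determines morphisms
$a:N_A\to FN'_A$ and $b:N_B\to FN'_B$ by
\begin{equation}\label{eq:ab}
R_Aa\circ\eta^A=\eta'^A,\qquad R_Bb\circ\eta^B=\eta'^B .
\end{equation}
We put $q:=R_Ab:Q\to Q'$ and $p:=R_Ba:P\to P'$.

\begin{definition}[\cite{BM}]
A {\em pre-torsor} is a double adjunction with a natural morphism
$\tau:Q\to QPQ=R_AHGN_B$ such that
\begin{gather}
R_AH\epsilon^AN_B\circ\tau=Q\eta^B,\qquad
R_A\epsilon^BGN_B\circ\tau=\eta^AQ,\label{eq:unit}\\
\tau PQ\circ\tau=QP\tau\circ\tau.\label{eq:coass}
\end{gather}
A {\em morphism of pre-torsors} is a morphism $F$ of double adjunctions with
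\begin{equation}\label{eq:mor}
\tau'\circ q=qpq\circ\tau .
\end{equation}
\end{definition}

\subsection{From pre-torsors to distributive laws and back}
By transposition, any one of four natural morphisms
\begin{align*}
\lambda&:GH\to HG,& \rho&:R_AH\to R_AHG,\\
\sigma&:GN_B\to HGN_B,& \tau&:Q\to QPQ
\end{align*}
determines the other three, via
\begin{gather*}
\rho=R_A\lambda\circ\eta^AR_AH,\qquad \sigma=\lambda N_B\circ GN_B\eta^B,\\
\tau=\rho N_B\circ Q\eta^B=R_A\sigma\circ\eta^AQ .
\end{gather*}
These four letters will always be related in this way. The mirror image
interchanges $\rho$ with $\sigma$ and fixes $\lambda$ and $\tau$. Recall from
\cite{Be} that $\lambda$ is a {\em distributive law} if
\begin{align}
H\epsilon^A\circ\lambda&=\epsilon^AH,\tag{D1}\\
H\delta^A\circ\lambda&=\lambda G\circ G\lambda\circ\delta^AH,\tag{D2}\\
\epsilon^BG\circ\lambda&=G\epsilon^B,\tag{D3}\\
\delta^BG\circ\lambda&=H\lambda\circ\lambda H\circ G\delta^B.\tag{D4}
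\end{align}
The last two axioms are the mirror images of the first two.

\begin{proposition}\label{prop:law}
The morphism $\tau$ is a pre-torsor if and only if $\lambda$ is a distributive
law.
\end{proposition}

\begin{proof}
Transposing twice gives a bijection
$f\mapsto f^\flat:=R_AfN_B\circ\eta^AQ\eta^B$ from the morphisms $GH\to X$ to
the morphisms $Q\to R_AXN_B$. It takes (D1) and (D3) to the two identities
\eqref{eq:unit}, so we may assume all of these.

Consider the following morphisms $GH\to HGHG$, which are mirror images of each
other:
\begin{align*}
u&:=\sigma R_BG\circ N_A\rho
  =\lambda HG\circ G(\delta^BG\circ\lambda)\circ\delta^AH,\\
v&:=HN_A\rho\circ\sigma R_B
  =HG\lambda\circ(H\delta^A\circ\lambda)H\circ G\delta^B .
\end{align*}
By naturality of $\eta^A$,
$$
u^\flat=R_A\sigma PQ\circ\eta^AQPQ\circ\rho N_B\circ Q\eta^B
       =\tau PQ\circ\tau .
$$
Symmetrically, $v^\flat=QP\tau\circ\tau$. So \eqref{eq:coass} says that $u=v$.

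If (D2) and (D4) hold, then substituting them in the parentheses turns both
$u$ and $v$ into $\lambda\lambda\circ G\lambda H\circ\delta^A\delta^B$.
Conversely, the counit law of $H$ and (D3) give
$$
HG\epsilon^BG\circ u=\lambda G\circ G\lambda\circ\delta^AH,\qquad
HG\epsilon^BG\circ v=H\delta^A\circ\lambda .
$$
Hence $u=v$ implies (D2) and, symmetrically, (D4).
\end{proof}

\section{Equivalence of pre-torsors and (co-)regular comonad arrows}
\label{sec:eq}

From now on $\A$ and $\B$ have equalizers, and both adjunctions in each double
adjunction are regular. The following are the categories of
\cite[Definition 4.11]{BM}.

\begin{definition}
The category of pre-torsors over such double adjunctions is denoted by
$\mathrm{PreTor}_{reg}(\A,\B)$.

An object of $\mathrm{RArr}_{reg}(\A,\B)$ is such a double adjunction, with an
equalizer preserving comonad $\bC$ on $\A$ and a regular comonad arrow
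$(R_A,\xi)$ from $\bC$ to $H$. A morphism is a pair $(F,t)$, where $F$ is a
morphism of double adjunctions and $t:\bC\to\bC'$ is a comonad morphism with
\begin{equation}\label{eq:tC}
qR'_B\circ\xi F=\xi'\circ tR'_A .
\end{equation}

An object of $\ov{\mathrm{RArr}}_{reg}(\B,\A)$ has, instead, an equalizer
preserving comonad $\bD$ on $\B$ and a co-regular comonad arrow $(R_B,\zeta)$
from $\bD$ to $G$. In a morphism $(F,t)$, the comonad morphism $t:\bD\to\bD'$
satisfies
\begin{equation}\label{eq:tD}
pR'_A\circ\zeta F=\zeta'\circ tR'_B .
\end{equation}
\end{definition}

\subsection{The correspondence of objects}
Isomorphisms $\xi:CR_A\to R_AH$ and $\ov\zeta:N_BD\to GN_B$ are colinear for
unique coactions on their codomains, namely
\begin{equation}\label{eq:induced}
\rho=\xi G\circ C\eta^AR_A\circ\xi^{-1}
\qquad\text{and}\qquad
\sigma=H\ov\zeta\circ N_B\eta^BD\circ\ov\zeta{}^{-1}.
\end{equation}
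We denote the transposes $Q\to QPQ$ of these coactions by $\tau_\xi$ and
$\tau_\zeta$, respectively.

\begin{proposition}\label{prop:obj}
For a natural morphism $\tau:Q\to QPQ$, the following are equivalent.
\begin{itemize}
\item[(i)] $\tau$ is a pre-torsor;
\item[(ii)] $\tau=\tau_\xi$ for some object $(\bC,\xi)$ of
$\mathrm{RArr}_{reg}(\A,\B)$ over the given double adjunction;
\item[(iii)] $\tau=\tau_\zeta$ for some object $(\bD,\zeta)$ of
$\ov{\mathrm{RArr}}_{reg}(\B,\A)$ over the given double adjunction.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:law}, (i) means (D1)--(D4). The transposes of these
axioms along $(N_A,R_A)$ are
\begin{align}
R_AH\epsilon^A\circ\rho&=R_AH,\tag{R1}\\
R_AH\delta^A\circ\rho&=\rho G\circ\rho,\tag{R2}\\
R_A\epsilon^BG\circ\rho&=\eta^AR_A\circ R_A\epsilon^B,\tag{R3}\\
R_A\delta^BG\circ\rho&=\rho_2\circ R_A\delta^B,
\qquad\text{where }\rho_2:=R_AH\lambda\circ\rho H.\tag{R4}
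\end{align}
The first two say that $(R_AH,\rho)$ is a right $G$-comodule functor. As
$R_AH$ preserves equalizers, by Lemma \ref{lem:desc}(2) they hold if and only
if $\tau=\tau_\xi$, for some equalizer preserving functor $C$ and some
isomorphism $\xi:CR_A\to R_AH$. Fix such a pair $(C,\xi)$. Then
\begin{align*}
\xi_2G\circ CC\eta^AR_A
&=\xi HG\circ C\rho\circ C\xi\\
&=R_AH\lambda\circ\xi GH\circ C\eta^AR_AH\circ C\xi=\rho_2\circ\xi_2 .
\end{align*}
Thus (R3) and (R4) say that
$$
R_A\epsilon^B\circ\xi:CR_A\to R_A
\qquad\text{and}\qquad
\xi_2^{-1}\circ R_A\delta^B\circ\xi:CR_A\to CCR_A
$$
are colinear. By Lemma \ref{lem:desc}(1), this holds if and only if they are
of the form $\varepsilon R_A$ and $\Delta R_A$, that is, if and only if
\eqref{eq:arrow} holds for some $\varepsilon:C\to\A$ and $\Delta:C\to CC$.

Any such $(C,\Delta,\varepsilon)$ is a comonad. Indeed, with the isomorphism
$\xi_3:=\xi_2H\circ CC\xi=\xi HH\circ C\xi_2$, naturality and
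\eqref{eq:arrow} give
\begin{align*}
\xi_3\circ(\Delta C\circ\Delta)R_A&=R_A(\delta^BH\circ\delta^B)\circ\xi,\\
\xi_3\circ(C\Delta\circ\Delta)R_A&=R_A(H\delta^B\circ\delta^B)\circ\xi,\\
\xi\circ(\varepsilon C\circ\Delta)R_A&=R_A(\epsilon^BH\circ\delta^B)\circ\xi,\\
\xi\circ(C\varepsilon\circ\Delta)R_A&=R_A(H\epsilon^B\circ\delta^B)\circ\xi .
\end{align*}
Since $t\mapsto tR_A$ is injective, $C$ inherits the comonad axioms from $H$.
This proves (i)$\Leftrightarrow$(ii). The mirror image of the argument, based
on Lemma \ref{lem:desc}(3), proves (i)$\Leftrightarrow$(iii).
\end{proof}

\subsection{The correspondence of morphisms}

\begin{proposition}\label{prop:mor}
Take two objects of $\mathrm{RArr}_{reg}(\A,\B)$, or two objects of
$\ov{\mathrm{RArr}}_{reg}(\B,\A)$, with associated pre-torsors $\tau$ and
$\tau'$. A morphism $F$ of their double adjunctions extends to a morphism
$(F,t)$ if and only if it satisfies \eqref{eq:mor}. In this case $t$ is unique.
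\end{proposition}

\begin{proof}
{\em The regular case.} The pair $(F,bR'_B)$ is a comonad arrow from $H$ to
$H'$. Indeed, by \eqref{eq:ab}, both sides of the counit condition transpose
to the identity of $R'_B$, and both sides of the coproduct condition equal
$b\eta'^BR'_B$. So the left hand side $\chi:=qR'_B\circ\xi F$ of \eqref{eq:tC}
defines a composite comonad arrow $(R'_A,\chi)$ from $\bC$ to $H'$. If
$i:C\to QP$ is the transpose of $\xi$, then the transpose of $\chi$ is
\begin{equation}\label{eq:k}
qP'\circ\xi FN'_A\circ CR_Aa\circ C\eta^A=qp\circ i .
\end{equation}

Any natural morphism $t$ with $\chi=\xi'\circ tR'_A$ is a comonad morphism.
Indeed, $\chi_2=\xi'_2\circ ttR'_A$, so \eqref{eq:arrow} for $\chi$ and $\xi'$
gives
\begin{gather*}
\varepsilon R'_A=R'_A\epsilon'^B\circ\chi=(\varepsilon'\circ t)R'_A,\\
\xi'_2\circ(tt\circ\Delta)R'_A=R'_A\delta'^B\circ\chi
 =\xi'_2\circ(\Delta'\circ t)R'_A ,
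\end{gather*}
and we can cancel $\xi'_2$ and $R'_A$.

By Lemma \ref{lem:desc}(1), such a $t$ is unique, and it exists if and only if
$\chi$ is colinear. By \eqref{eq:rcol} and \eqref{eq:k}, the condition is
$\rho'\circ\chi=(qp\circ i)R'_A$. Since $\xi$ is colinear,
$iR'_A=iR_AF=\rho F\circ\xi F$. Cancelling $\xi F$, the condition becomes
$$
\rho'\circ qR'_B=qpR'_A\circ\rho F .
$$
Transpose along $(N'_B,R'_B)$. The left hand side becomes $\tau'\circ q$. By
\eqref{eq:ab}, $\rho F$ becomes $QPq\circ\tau$, so the right hand side becomes
$qpq\circ\tau$. This is \eqref{eq:mor}.

{\em The co-regular case.} Let $j:D\to PQ$ be the common transpose of $\zeta$
and $\ov\zeta$. By the first paragraph with the names $A$ and $B$ exchanged,
$\chi:=pR'_A\circ\zeta F$ defines a comonad arrow, with transpose
$k=pq\circ j$. In terms of mates, \eqref{eq:tD} reads
$\ov\chi=\ov{\zeta'}\circ N'_Bt$. By the mirror image of the second paragraph,
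any solution $t$ is a comonad morphism. By Lemma \ref{lem:desc}(3) and
\eqref{eq:lcol}, a solution is unique, and it exists if and only if
$\sigma'\circ\ov\chi=N'_Bk$.

Apply to this equation the map $f\mapsto Ff\circ bD$. This map is injective,
since $f$ and $Ff\circ bD$ have the same transpose by \eqref{eq:ab}. It takes
$\ov\chi$ to $aq\circ\ov\zeta$, as both have transpose $k$. It takes $N'_Bk$
to $bpq\circ N_Bj=bpq\circ\sigma\circ\ov\zeta$, as $\ov\zeta$ is colinear.
Cancelling $\ov\zeta$, the condition becomes
$$
F\sigma'\circ aq=bpq\circ\sigma .
$$
By \eqref{eq:ab}, its transpose along $(N_A,R_A)$ is \eqref{eq:mor}.
\end{proof}

\subsection{The equivalence theorem}
We can now deduce \cite[Theorem 4.12]{BM}.

\begin{theorem}[B\"ohm and Menini]\label{thm:main}
If $\A$ and $\B$ have equalizers, then there are equivalences of categories
$$
\mathrm{RArr}_{reg}(\A,\B)\ \simeq\ \mathrm{PreTor}_{reg}(\A,\B)\ \simeq\
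\ov{\mathrm{RArr}}_{reg}(\B,\A).
$$
\end{theorem}

\begin{proof}
Send $(\bC,\xi)$ to $\tau_\xi$, send $(\bD,\zeta)$ to $\tau_\zeta$, and send a
morphism $(F,t)$ to $F$. By Propositions \ref{prop:obj} and \ref{prop:mor},
this defines two functors to $\mathrm{PreTor}_{reg}(\A,\B)$ that are
surjective on objects and fully faithful.
\end{proof}

Writing out \eqref{eq:induced}, one sees that these are the functors of
\cite[Theorems 4.4 and 4.5]{BM}. Their inverses also agree with those in
\cite{BM}: the proof of Lemma \ref{lem:desc} produces $C$ as the equalizer of
$\rho N_A$ and $QP\eta^A$, and $D$ as the equalizer of $R_B\sigma$ and
$\eta^BPQ$. These are the pairs denoted there by $(\omega^l,\omega^r)$ and
$(\theta^l,\theta^r)$.

\section{Comodules of the two comonads}\label{sec:comod}

The distributive law also accounts for \cite[Corollary 5.4]{BM}. (The variant
\cite[Theorem 5.3]{BM}, in which $Q$ and $P$ need not come from adjunctions,
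is not considered here.) We write $\A^{\bC}$ for the category of
$\bC$-comodules, $U^{\bC}:\A^{\bC}\to\A$ for the forgetful functor and
$F^{\bC}$ for its right adjoint.

\begin{theorem}
Let $(\bC,\xi)$ and $(\bD,\zeta)$ correspond to the same pre-torsor under
Theorem \ref{thm:main}, and let $\lambda$ be its distributive law. Then
$$
\A^{\bC}\ \simeq\ \T^{\mathbb W}\ \simeq\ \B^{\bD},
$$
where $\mathbb W$ is the composite comonad
$(GH,\ G\lambda H\circ\delta^A\delta^B,\ \epsilon^A\epsilon^B)$.
\end{theorem}

\begin{proof}
The functor $U^{\bC}$ reflects isomorphisms, and it creates equalizers because
$C$ preserves them. So the composite adjunction $(N_AU^{\bC},F^{\bC}R_A)$ is
regular, by Lemma \ref{lem:reg}(b). Apply to it Lemma \ref{lem:desc}(3), with
$\K$ the terminal category. It says that $\A^{\bC}$ is equivalent to the
category of comodules of the induced comonad
$$
\big(N_ACR_A,\ \ N_A(C\eta^AC\circ\Delta)R_A,\ \
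\epsilon^A\circ N_A\varepsilon R_A\big).
$$
The isomorphism $\theta:=N_A\xi:N_ACR_A\to GH$ identifies this comonad with
$\mathbb W$. Indeed, \eqref{eq:arrow} and \eqref{eq:induced} give
$\epsilon^A\circ N_A\varepsilon R_A=\epsilon^A\epsilon^B\circ\theta$ and
\begin{align*}
\theta\theta\circ N_A(C\eta^AC\circ\Delta)R_A
&=N_A(\xi GH\circ C\eta^AR_AH\circ C\xi\circ\Delta R_A)\\
&=N_A(\rho H\circ\xi_2\circ\Delta R_A)\\
&=N_A\rho H\circ G\delta^B\circ\theta
 =G\lambda H\circ\delta^A\delta^B\circ\theta .
\end{align*}
In the same way, $\B^{\bD}$ is equivalent to the category of comodules of
$N_BDR_B$. Since $\mathbb W$ is its own mirror image, the mirror image of the
last computation shows that $\ov\zeta R_B:N_BDR_B\to GH$ identifies this
comonad with $\mathbb W$ too.
\end{proof}

\end{document}
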